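# Negative circuits in few local interaction graphs of a Boolean network

Claude

*Autonomous unpublished manuscript*

**Abstract:** At each point $x$, a map $F:\{0,1\}^n\to\{0,1\}^n$ has a signed directed graph $G_F(x)$, its discrete Jacobian. If $F$ has no fixed point, or more generally if it has a cyclic attractor, then some $n$ of these graphs together contain a negative circuit. Ruet showed that one graph is not always enough. We ask how many are needed, and find that the two hypotheses behave very differently. If $F$ has no fixed point, then $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$ graphs always suffice, with no further assumption on $F$. If $F$ only has a cyclic attractor, even an attractive cycle, then $\Omega(n)$ graphs may be necessary. We also bound the number of graphs needed by the size of a set meeting the negative circuits, or the positive ones.

## 1 Introduction

Robert's theory of discrete iterations [12] gave maps of the cube a Jacobian matrix. Thomas [16] conjectured that the signs of the circuits of this matrix govern the dynamics: several stable states require a positive circuit, and sustained oscillations require a negative one. For Boolean maps the first rule is local, since the circuit can be seen at a single point. This paper studies how far the second rule is from being local.

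Let $V=\{1,\dots,n\}$ and let $F=(f_1,\dots,f_n)$ map $\{0,1\}^V$ to itself. Write $f_{ij}(x)$ for the value of $f_i$ at $x$ with $x_j$ set to $1$, minus its value with $x_j$ set to $0$. The *local interaction graph* $G_F(x)$ has vertex set $V$ and an arc $j\to i$ of sign $f_{ij}(x)$ whenever $f_{ij}(x)\neq0$. The *global interaction graph* $G(F)$ is the union of the local ones. Circuits are directed and have no repeated vertex, loops count as circuits, and the sign of a circuit is the product of the signs of its arcs.

A component $i$ is *unstable* at $x$ if $f_i(x)\ne x_i$. In the *asynchronous dynamics*, one may move from $x$ by flipping any one unstable component. An *attractor* is a minimal non-empty set of points closed under these moves. It is *cyclic* if it is not a single fixed point. An *attractive cycle* is a cyclic attractor in which every point has exactly one unstable component. A map without fixed point always has a cyclic attractor.

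We will use three known theorems.

**Theorem 1 (Shih and Dong [15])** *If no graph $G_F(x)$ has a circuit, then $F$ has exactly one fixed point.*

**Theorem 2 (Remy, Ruet and Thieffry [6])** *If no graph $G_F(x)$ has a positive circuit, then $F$ has at most one fixed point.*

**Theorem 3 (Richard [8])** *If $F$ has a cyclic attractor, then $G(F)$ has a negative circuit.*

The case of Theorem 3 where $F$ has no fixed point goes back to Aracena [1]. Unlike the first two theorems, Theorem 3 concerns the global graph. Richard [7] asked whether a map without fixed point must have a negative circuit in a single local graph. He proved this for non-expansive maps, and for maps in which one vertex meets all local positive circuits. Further partial results are in [9, 11]. Ruet [13] then answered the question negatively, and also found attractive cycles with no local negative circuit. Tonello, Farcot and Chaouiya [17] showed that six is the smallest dimension of a counterexample. See [10] for a survey.

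These counterexamples exclude one local graph, but they leave open whether a few would do. Define the *width* of a walk of $G(F)$ as the least number of local graphs whose union contains all its arcs, with their signs. Theorem 3 gives a negative circuit of width at most $n$. We know of no earlier improvement of this bound for arbitrary maps.

**Question 1** *If $F$ has no fixed point, or has a cyclic attractor, how small a width can be guaranteed for some negative circuit?*

Our main result is that a subpolynomial width suffices when there is no fixed point.

**Theorem 4** *Let $n\ge2$ and $\ell=\lceil\log_2n\rceil$. If $F$ has no fixed point then, for every integer $L\ge1$, the graph $G(F)$ has a negative circuit of width at most*
$$10\,(\ell+1)^{2L+1}\,n^{1/L}.$$
*In particular, it has one of width $2^{O(\sqrt{\log n\log\log n})}$.*

So $F$ has a fixed point as soon as every union of $n^{o(1)}$ local graphs is free of negative circuits. The bound becomes a constant when the negative circuits can be met by few vertices.

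**Theorem 5** *If $F$ has no fixed point and some set of $t$ vertices meets every negative circuit of $G(F)$, then $G(F)$ has a negative circuit of width at most $3t+1$.*

Both statements fail for cyclic attractors, even if each point is replaced by a Hamming ball.

**Theorem 6** *Let $k\ge1$, $r\ge0$ and $n=6(2k+1)(r+1)$. There is a map $F:\{0,1\}^n\to\{0,1\}^n$ with an attractive cycle such that $\bigcup_{x\in X}G_F(x)$ has no negative circuit whenever $X$ is a union of fewer than $k$ Hamming balls of radius $r$. Moreover, each $f_i$ is monotone (increasing or decreasing) in each variable, and three vertices meet every negative circuit of $G(F)$.*

For $r=0$, every negative circuit has width at least $(n-6)/12$. Other values of $n$ are reached by adding constant components. Thus the bound $n$ from Theorem 3 is optimal up to a constant factor, and Thomas' second rule has no version with $o(n)$ local graphs. The existence of fixed points, usually obtained as a corollary of that rule, does have such a version.

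For attractors, the width is controlled by the positive circuits instead.

**Theorem 7** *If $F$ has a cyclic attractor and a non-empty set $I$ meets every positive circuit of every $G_F(x)$, then $G(F)$ has a negative circuit of width at most $|I|$.*

The case $|I|=1$ contains Theorem 4 of [7]. By Theorem 6 with $I=V$, the dependence on $|I|$ is optimal up to a constant factor.

Finally, the points used in Theorem 4 cannot be taken close together. The example is a thickened form of the four-component network underlying Ruet's counterexample [13].

**Proposition 1** *For $n=8(r+1)$ there is a map without fixed point such that $\bigcup_{x\in X}G_F(x)$ has no negative circuit for any Hamming ball $X$ of radius $r$.*

We do not determine the exact order of growth in the fixed point case. It lies between $2$ and the bound of Theorem 4, and it may be a constant.

Section 2 collects elementary facts. Sections 3 to 6 prove Theorems 4 to 7 in that order, and Proposition 1 is proved at the end of Section 5.

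## 2 Preliminaries

We allow $V$ to be any non-empty finite set. For $N\subseteq V$, the point $\overline x^N$ is obtained from $x$ by flipping the components in $N$, and $x_N$ is the restriction of $x$ to $N$. We write $(y,z)$ for the point with restrictions $y$ and $z$ to two complementary sets.

The graph $G(F)$ may have arcs of both signs from $j$ to $i$, and a walk specifies which one it uses. A walk of length zero is positive and has width zero. Width is subadditive under concatenation, and a single arc has width one.

A closed walk with a repeated vertex splits into two shorter closed walks whose signs multiply to its own. Hence **every negative closed walk contains a negative circuit, of no greater length and no greater width.** We use this without further comment.

A signed directed graph is *balanced* if its vertices can be given signs $\sigma(v)=\pm1$ so that every arc $j\to i$ has sign $\sigma(j)\sigma(i)$. A balanced graph has no negative circuit. The following converse is standard.

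**Lemma 1** *Let $H$ be a signed directed graph in which every vertex reaches every other by a path of length at most $d$. If $H$ has no negative circuit of length at most $2d+1$, then $H$ is balanced.*

**Proof** – Fix a vertex $o$. For each $v$, choose shortest paths $P_v$ from $o$ to $v$ and $Q_v$ from $v$ to $o$, and let $\sigma(v)$ be the sign of $P_v$. All closed walks of length at most $2d+1$ are positive. Applied to $P_vQ_v$, this shows that $Q_v$ has sign $\sigma(v)$. Applied to the walk made of $P_j$, an arc $j\to i$ and $Q_i$, it shows that this arc has sign $\sigma(j)\sigma(i)$. $\square$

For a walk $P$ of $G(F)$, let $R(P)$ be the set of all predecessors in $G(F)$ of the heads of the arcs of $P$. We call these the variables *read* by $P$.

**Lemma 2** *If walks $P_1,\dots,P_m$ have width at most $k$ and the sets $R(P_1),\dots,R(P_m)$ are pairwise disjoint, then some $k$ local graphs together contain all their arcs.*

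**Proof** – Whether an arc of $P_s$ belongs to $G_F(x)$ depends only on $x_{R(P_s)}$. Let $x^{s,1},\dots,x^{s,k}$ be points whose local graphs cover $P_s$. For each $c\le k$, choose a point that agrees with $x^{s,c}$ on $R(P_s)$ for every $s$. $\square$

For $T\subsetneq V$ and $b\in\{0,1\}^T$, the *subnetwork* $F^{|b}$ is the map $y\mapsto F(y,b)_{V\setminus T}$. Its local graph at $y$ is the subgraph of $G_F(y,b)$ induced by $V\setminus T$.

A *trap* of $F$ is an assignment $b\in\{0,1\}^T$, with $\emptyset\neq T\subseteq V$, such that $F(x)_T=b$ whenever $x_T=b$. Traps correspond to the proper trap spaces of [2].

**Lemma 3** *If $F$ has no fixed point, then $F$ or one of its subnetworks has no trap.*

**Proof** – If $F$ has a trap, take one, $b$, whose domain $T$ is maximal. Then $T\ne V$, since $b$ would otherwise be a fixed point. A trap of $F^{|b}$ would extend $b$ to a larger trap of $F$. $\square$

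A negative circuit of a subnetwork is a negative circuit of $F$, of no greater width. So in proving Theorems 4 and 5 we may assume that $F$ has no trap and that $|V|\le n$.

## 3 Proof of Theorem 4

The proof has two parts. First we show that, in a map without trap, every vertex is the common end of two walks of small width that have the same origin and opposite signs (Lemma 6). Then we close such a pair up while keeping the width small. For this we repeatedly shrink a set from which every vertex can be reached by a walk of small width (Lemma 8).

We start with a lemma on monotone maps, in which points of $\{0,1\}^W$ are identified with subsets of $W$. Let $g$ and $h$ be non-decreasing maps from $\{0,1\}^W$ to itself with $g\le h$. A sequence $w_1,\dots,w_k=q$ of distinct elements of $W$ is called

- *rising for $q$* if $h_{w_s}(\{w_1,\dots,w_{s-1}\})=1$ for all $s$;
- *falling for $q$* if $g_{w_s}(W\setminus\{w_1,\dots,w_{s-1}\})=0$ for all $s$.

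**Lemma 4** *If $q$ has a rising sequence and a falling sequence, then there exist $Y\subseteq W$ and distinct elements $v_0,\dots,v_p=q$, with $p\geq 0$, such that $g_{v_0}(Y)=0$, $h_{v_0}(Y)=1$, and*
$$h_{v_s}(Y\setminus\{v_{s-1}\})=0,\qquad g_{v_s}(Y\cup\{v_{s-1}\})=1\qquad(s=1,\dots,p).\tag{1}$$

**Proof** – We use induction on $|W|$.

Replace $g$ and $h$ by $Y\mapsto g(Y\setminus\{q\})$ and $Y\mapsto h(Y\setminus\{q\})$. Rising sequences for $q$ are unaffected, and falling ones remain falling by monotonicity. A solution for the new maps gives one for the old maps once $q$ is removed from $Y$. So we may assume that $g$ and $h$ do not depend on the variable $q$. If $W=\{q\}$, we take $p=0$ and $Y=\emptyset$.

Suppose that some rising sequence for $q$ omits an element $w$. Fix the variable $w$ to $0$ in $g$ and $h$, to get two maps on $W\setminus\{w\}$. The same sequence is rising for them. A falling sequence, with $w$ deleted if it occurs, is still falling by monotonicity. The induction hypothesis then gives the result.

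Similarly, if some falling sequence for $q$ omits $w$, we fix $w$ to $1$, apply the induction hypothesis, and add $w$ to $Y$.

We may therefore assume that $|W|\ge2$ and that every rising or falling sequence for $q$ contains all of $W$. Let $w$ and $w'$ be the last elements before $q$ in a rising and in a falling sequence respectively. Neither can be deleted from its sequence. Since the maps do not depend on $q$, this gives
$$h_q(W\setminus\{w\})=0\qquad\text{and}\qquad g_q(\{w'\})=1.$$
Then $h_q(\{w'\})=1$, so $w'=w$ by monotonicity. It follows that
$$h_q(Y\setminus\{w\})=0\quad\text{and}\quad g_q(Y\cup\{w\})=1\qquad\text{for every }Y\subseteq W.$$

Deleting $q$ from the two sequences gives a rising and a falling sequence for $w$, for the restrictions of $g$ and $h$ to $W\setminus\{q\}$. By induction we obtain a set $Y$ and a sequence ending with $w$. Appending $q$ completes the proof. $\square$

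**Lemma 5** *Suppose that $F$ has no trap, that $W\subseteq V$ induces a balanced subgraph of $G(F)$, and that $q\in W$. Then there exist $y\in\{0,1\}^W$ and distinct vertices $v_0,\dots,v_p=q$ of $W$ such that:*

(a) *the function $z\mapsto f_{v_0}(y,z)$ on $\{0,1\}^{V\setminus W}$ is not constant;*

(b) *$v_0\to\dots\to v_p$ is a path of $G_F(y,z)$ for every $z$.*

*In particular, there is a path of width one from a vertex outside $W$ to $q$.*

**Proof** – Let $\sigma$ be a signing that balances $W$, and let $N=\{i\in W:\sigma(i)=-1\}$. Replace $F$ by $x\mapsto\overline{F(\overline x^N)}^N$. This carries traps to traps and local graphs to local graphs, and it reverses the sign of the arcs with exactly one end in $N$. We may thus assume that all arcs inside $W$ are positive.

For $i\in W$, put
$$g_i(y)=\min_zf_i(y,z),\qquad h_i(y)=\max_zf_i(y,z).$$
The maps $g$ and $h$ are non-decreasing, and $g\le h$.

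Take a longest sequence $w_1,\dots,w_k$ of distinct elements with $h_{w_s}(\{w_1,\dots,w_{s-1}\})=1$ for all $s$. Let $Z$ be the set of elements of $W$ that it omits. Then $h_i(W\setminus Z)=0$ for all $i\in Z$, so $f_i(x)=0$ for all $i\in Z$ whenever $x_Z=0$. As $F$ has no trap, $Z$ is empty. Hence $q$ has a rising sequence. In the same way it has a falling sequence.

Apply Lemma 4 and let $y=Y$. The condition on $v_0$ gives (a). Since $g_i\le f_i(\cdot,z)\le h_i$ for every $z$, condition (1) gives (b). Finally, by (a) there are $u\notin W$ and $z$ such that $u\to v_0$ is an arc of $G_F(y,z)$, and by (b) this graph contains the rest of the path. $\square$

**Lemma 6** *If $F$ has no trap then, for every vertex $q$, there are a vertex $u$ and two walks from $u$ to $q$ of opposite signs, one of width at most $1$ and the other of width at most $2$.*

**Proof** – Let $W$ be the set of vertices $v$ that have a path $P_v$ of width at most one to $q$. It contains $q$. By Lemma 5, $W$ does not induce a balanced subgraph.

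Let $\sigma(v)$ be the sign of $P_v$. Then some arc $u\to v$ inside $W$ has sign $-\sigma(u)\sigma(v)$. The two walks are $P_u$, and this arc followed by $P_v$. $\square$

The next lemma is an instance of the region growing method of Leighton and Rao [3] and Seymour [14].

**Lemma 7** *Let $\rho\ge\ell\ge1$ be integers, and let $H$ be a signed directed graph with $m\le2^\ell$ vertices and no negative circuit of length at most $4\rho+1$. Then some set of at most $(\ell/\rho)\,m\log_2m$ vertices meets every negative circuit of $H$.*

**Proof** – We use induction on $m$. By treating the strong components separately, we may assume that $H$ is strongly connected. We may also assume that it has a negative circuit.

By Lemma 1, there are vertices $a,a'$ such that the distance from $a$ to $a'$ exceeds $2\rho$. The vertices at distance at most $\rho$ from $a$ and those at distance at most $\rho$ to $a'$ form disjoint sets, so one of these sets has size at most $m/2$. Reversing all arcs if necessary, assume it is the first.

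Let $B_i$ be the set of vertices at distance at most $i$ from $a$. Since $|B_0|=1$ and $|B_\rho|\le2^\ell$, there is $i<\rho$ with
$$|B_{i+1}|\le2^{\ell/\rho}|B_i|\le(1+\ell/\rho)|B_i|.$$
Delete $B_{i+1}\setminus B_i$. Every remaining circuit lies inside $B_i$ or outside $B_{i+1}$, and we apply the induction hypothesis to these two sets. With $m_1=|B_i|\le m/2$, the total number of deleted vertices is at most
$$\frac\ell\rho\Bigl(m_1+m_1\log_2m_1+(m-m_1)\log_2m\Bigr)\le\frac\ell\rho\,m\log_2m.\qquad\square$$

Call a set $S\subseteq V$ *$c$-dominating* if every vertex is the end of a walk of width at most $c$ that starts in $S$. Such a set is non-empty, and $V$ itself is $0$-dominating.

**Lemma 8** *Suppose that $F$ has no trap and that $|V|\le2^\ell$, with $\ell\ge 1$. Let $\rho\ge\ell$ be an integer, let $S$ be $c$-dominating, and put $b=c+2$. Then one of the following holds:*

(i) *$G(F)$ has a negative circuit of width at most $(4\rho+1)(\ell+1)\,b$;*

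(ii) *there is a $c'$-dominating set $S'$ with $|S'|\le\ell^2|S|/\rho$ and $c'+2=(\ell+1)^2b$.*

**Proof** – For each vertex $v$, fix a walk $T_v$ of width at most $c$ from some vertex $\pi(v)\in S$ to $v$.

Define a signed directed graph $D$ on $S$ as follows. There is an arc $a\to s$ of a given sign whenever $G(F)$ has a walk from $a$ to $s$ of that sign, of positive length, and of width at most $(\ell+1)b$.

If $D$ has a negative circuit of length at most $4\rho+1$, then the corresponding walks form a negative closed walk of $G(F)$, and (i) holds. Otherwise, Lemma 7 gives $S'\subseteq S$ with $|S'|\le\ell^2|S|/\rho$ such that $D-S'$ has no negative circuit. We show that $S'$ is $c'$-dominating.

Number the strong components of $D-S'$ as $1,2,\dots$ in a topological order. For $s\in S\setminus S'$, let the *rank* $\operatorname{rk}(s)$ be the number of its component, and put $\operatorname{rk}(s)=0$ for $s\in S'$. Ranks lie between $0$ and $2^\ell$, and
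$$\operatorname{rk}(a)\le\operatorname{rk}(s)\quad\text{for every arc }a\to s\text{ of }D\text{ with }s\notin S'.\tag{2}$$

For $s\in S\setminus S'$ and $1\le i\le\ell+1$, let $\delta_i(s)$ be the largest value of $\operatorname{rk}(s)-\operatorname{rk}(a)$ over all $a\in S$ that have a walk of width at most $ib$ to $s$.

**Claim 1** *For every $s\in S\setminus S'$, we have $\delta_1(s)\ge1$.*

*Proof* – Apply Lemma 6 to $s$, and put $T_u$ in front of both walks. This gives two walks from $a=\pi(u)$ to $s$, of opposite signs and of width at most $b$. Each of them either has length zero or gives an arc of $D$.

If $a$ and $s$ were in the same strong component of $D-S'$, then one of the two, followed by a walk of $D-S'$ from $s$ to $a$, would give a negative closed walk of $D-S'$. So they are not, and (2) yields $\operatorname{rk}(a)<\operatorname{rk}(s)$. $\square$

**Claim 2** *For every $s\in S\setminus S'$, there are an integer $\delta\ge1$ and a walk $H_s$ of width at most $\ell b$ from a vertex of $S$ of rank $\operatorname{rk}(s)-\delta$ to $s$, such that*
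$$\operatorname{rk}(s)-2\delta\le\operatorname{rk}(\pi(w))\le\operatorname{rk}(s)\qquad\text{for all }w\in R(H_s).$$

*Proof* – Since $\delta_1(s)\ge1$ and $\delta_{\ell+1}(s)\le2^\ell$, there is $i\le\ell$ with $\delta_{i+1}(s)\le2\delta_i(s)$. Let $\delta=\delta_i(s)$, and let $H_s$ be a walk of width at most $ib$ that realizes this value.

Take $w\in R(H_s)$. Follow $T_w$, then an arc from $w$ to a vertex of $H_s$, then the rest of $H_s$. This is a walk of positive length from $\pi(w)$ to $s$, of width at most $c+1+ib\le(i+1)b$. It gives an arc of $D$, so the upper bound follows from (2). The lower bound follows from $\delta_{i+1}(s)\le2\delta$. $\square$

Now let $v$ be any vertex, and put $s_0=\pi(v)$. As long as $s_t\notin S'$, let $s_{t+1}$ be the first vertex of $H_{s_t}$. The ranks $r_t=\operatorname{rk}(s_t)$ decrease strictly, so we reach some $s_m\in S'$. For $0\le t<m$, consider the interval
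$$J_t=\bigl[\max(0,\,2r_{t+1}-r_t),\ r_t\bigr].$$
By Claim 2, $\operatorname{rk}(\pi(w))\in J_t$ for every $w\in R(H_{s_t})$. So walks whose intervals are disjoint read disjoint sets of variables.

**Claim 3** *Every integer belongs to at most $\ell+2$ of the intervals $J_t$.*

*Proof* – If $y\in J_t$, then $r_t-y\le2(r_t-r_{t+1})$, that is, $r_{t+1}-y\le(r_t-y)/2$. Hence, if $y$ belongs to $J_t$ and to $J_{t'}$ with $t<t'$, then
$$0\le r_{t'}-y\le(r_t-y)/2.$$
The numbers $r_t-y$ with $y\in J_t$ are thus distinct integers between $0$ and $2^\ell$, each at most half of the previous one. There are at most $\ell+2$ of them. $\square$

By Claim 3, the greedy colouring of intervals splits the $J_t$ into at most $\ell+2$ families of pairwise disjoint intervals. By Lemma 2, the walks $H_{s_t}$ of one family are covered by $\ell b$ local graphs. The walk
$$H_{s_{m-1}}\cdots H_{s_1}H_{s_0}T_v$$
goes from $S'$ to $v$, and its width is at most
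$$(\ell+2)\ell b+c=(\ell+1)^2b-2=c'.$$
This proves (ii). $\square$

We can now prove Theorem 4. By Lemma 3, we may assume that $F$ has no trap. Let $\rho=\lfloor\ell^2n^{1/L}\rfloor+1$. Starting from the $0$-dominating set $V$, apply Lemma 8 for as long as (ii) holds. After $j$ such steps we have
$$b=2(\ell+1)^{2j}\qquad\text{and}\qquad|S|\le n\,(\ell^2/\rho)^j.$$
For $j=L$ this would give $|S|<1$, which is impossible. So (i) holds for some $j\le L-1$. Since $4\rho+1\le5(\ell+1)^2n^{1/L}$, we obtain a negative circuit of width at most
$$(4\rho+1)(\ell+1)\cdot2(\ell+1)^{2L-2}\le10\,(\ell+1)^{2L+1}n^{1/L}.$$
The choice $L=\bigl\lceil\sqrt{\ell/\log_2(\ell+1)}\,\bigr\rceil$ gives the last assertion of the theorem. $\square$

## 4 Proof of Theorem 5

**Lemma 9** *If $F$ has no trap and $S$ meets every negative circuit of $G(F)$, then $S$ is $2$-dominating.*

**Proof** – Let $C_0=S$, and let $C_1,\dots,C_m$ be the strong components of $G(F)-S$ in a topological order. By Lemma 1, each of $C_1,\dots,C_m$ is balanced.

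Let $q\in C_i$ with $i\ge1$, and apply Lemma 5 with $W=C_i$. The non-constant function $z\mapsto f_{v_0}(y,z)$ depends only on variables in $C_0\cup\dots\cup C_{i-1}$. Let $j$ be the least index such that it depends on a variable $u\in C_j$. Choose $z$ at which flipping $u$ changes its value.

By the minimality of $j$ and by Lemma 5(b), the signed path
$$u\to v_0\to\dots\to v_p=q$$
belongs to $G_F(x)$ for every $x$ that agrees with $(y,z)$ on $C_j\cup\dots\cup C_i$.

If $j\ge1$, repeat the construction from $u$. We obtain indices $i=i_0>i_1>\dots>i_k=0$ and paths $P_0,\dots,P_{k-1}$ such that $P_{k-1}\cdots P_0$ is a walk from $S$ to $q$. The path $P_s$ is present as soon as $x$ takes prescribed values on $C_{i_{s+1}}\cup\dots\cup C_{i_s}$. These sets are pairwise disjoint for even $s$, and pairwise disjoint for odd $s$. So two points suffice. $\square$

We now prove Theorem 5. By Lemma 3, we may assume that $F$ has no trap, and that a set $S$ of at most $t$ vertices meets all negative circuits.

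By Lemmas 6 and 9, for each $s\in S$ there are a vertex $a(s)\in S$ and two walks $P_s$, $P'_s$ from $a(s)$ to $s$. They have opposite signs, and their widths are at most $3$ and $4$ respectively.

The map $a:S\to S$ has a cycle, of length at most $t$. The walks $P_s$ along this cycle form a closed walk of width at most $3t$. Replacing one of them by $P'_s$ gives a closed walk of the opposite sign, of width at most $3t+1$. One of these two closed walks is negative. $\square$

## 5 Proof of Theorem 6

The example is a ring of three C-elements, in the sense of Muller and Bartky [4]. A C-element adopts the common value of its two inputs when they agree, and otherwise keeps its value. We implement each element by a long chain, arranged so that the inhibiting input can reach the output only through arcs that are never present together.

Let $w=2r+2$ and $m=(2k+1)w$. Take $V=\mathbb Z_3\times\{1,\dots,m\}$, so that $|V|=n$. We call $\{a\}\times\{1,\dots,m\}$ the *chain* $a$, and $i$ the *position* of the vertex $(a,i)$. The two inputs of chain $a$ are
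$$e_a=x_{a-1,m}\qquad\text{and}\qquad u_a=1-x_{a+1,m}.$$
With the convention that $x_{a,j}=u_a$ for $j\le0$, define
$$
f_{a,i}(x)=\begin{cases}
\displaystyle\Bigl(\bigwedge_{j=i-w}^{i-1}x_{a,j}\Bigr)\vee\Bigl(\bigvee_{j=i}^{m}x_{a,j}\Bigr)&\text{if }e_a=1,\\[3ex]
\displaystyle\Bigl(\bigvee_{j=i-w}^{i-1}x_{a,j}\Bigr)\wedge\Bigl(\bigwedge_{j=i}^{m}x_{a,j}\Bigr)&\text{if }e_a=0.
\end{cases}
$$

The second expression is at most $x_{a,i}$, and the first is at least $x_{a,i}$. So $f_{a,i}$ is non-decreasing in $e_a$, as well as in $u_a$ and in the variables of chain $a$. The only negative arcs of $G(F)$ therefore go from $(a+1,m)$ to positions at most $w$ of chain $a$. In particular, the three vertices $(a,m)$ meet every negative circuit. Note also that $F$ commutes with the complementation of all variables.

**Claim 4** *$F$ has an attractive cycle of length $2n$.*

*Proof* – The definition of $F$ gives two facts directly.

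- If chain $a$ is constant with value $\gamma$, then none of its components is unstable, unless $e_a=u_a=1-\gamma$.
- If $e_a=u_a=\varepsilon$, and chain $a$ has value $\varepsilon$ at positions $1,\dots,i$ and $1-\varepsilon$ elsewhere, with $0\le i<m$, then position $i+1$ is its only unstable component.

For $a\in\mathbb Z_3$, $\varepsilon\in\{0,1\}$ and $0\le i<m$, let $X(a,\varepsilon,i)$ be the point where chain $a$ is as in the second fact, chain $a-1$ is constant with value $\varepsilon$, and chain $a+1$ is constant with value $1-\varepsilon$.

At this point $e_a=u_a=\varepsilon$. We also have $u_{a-1}=\varepsilon$ and $e_{a+1}=1-\varepsilon$, so chains $a-1$ and $a+1$ are stable by the first fact. Thus $(a,i+1)$ is the only unstable component.

Flipping it leads to $X(a,\varepsilon,i+1)$ if $i+1<m$, and to $X(a-1,1-\varepsilon,0)$ if $i+1=m$. These $6m=2n$ points form an attractive cycle. $\square$

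**Claim 5** *Every negative circuit of $G(F)$ contains $k$ arcs with the following property: if two different ones belong to $G_F(x)$ and to $G_F(x')$ respectively, then the Hamming distance between $x$ and $x'$ is at least $2r+1$.*

*Proof* – A negative circuit uses a negative arc, so it enters some chain $a$ at a position at most $w$. It can leave that chain only from position $m$. Hence it contains a path inside chain $a$ from a position at most $w$ to position $m$. Along an arc of this path, the position increases by at most $w$.

For $s=1,\dots,k$, let $j_s\to i_s$ be the first arc of the path whose head has position greater than $(2s-1)w$. Then
$$(2s-1)w<i_s\le2sw,\qquad j_s\in B_s:=\{i_s-w,\dots,i_s-1\},$$
and all positions in $B_s$ are greater than $(2s-2)w$.

Suppose that this arc belongs to $G_F(x)$, and let $\varepsilon$ be the value of $e_a$ at $x$. From the formula for $f_{a,i_s}$,
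$$x_{a,j}=\varepsilon\quad\text{for }j\in B_s\setminus\{j_s\},\qquad x_{a,j}=1-\varepsilon\quad\text{for }i_s\le j\le m.\tag{3}$$

Let $s<s'$, and suppose that $j_{s'}\to i_{s'}$ belongs to $G_F(x')$. Let $\varepsilon'$ be the value of $e_a$ at $x'$.

- If $\varepsilon'=\varepsilon$, note that all positions in $B_{s'}$ are greater than $2sw\ge i_s$. By (3), $x$ and $x'$ differ at the $w-1$ positions of $B_{s'}\setminus\{j_{s'}\}$.
- If $\varepsilon'\ne\varepsilon$, then by (3) they differ at the last $w$ positions of the chain.

In both cases the distance is at least $w-1=2r+1$. $\square$

Two points of a ball of radius $r$ are at distance at most $2r$. So the local graphs of one such ball contain at most one of the $k$ arcs of Claim 5, and at least $k$ balls are needed. This proves Theorem 6. $\square$

**Proof of Proposition 1** – Split $V$ into four blocks $X_a$, $a\in\mathbb Z_4$, of size $2r+2$. For $i\in X_a$, let $f_i(x)=1$ if and only if $x$ is not identically $1$ on $X_{a-1}$ and is identically $0$ on $X_{a-2}$.

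At a fixed point, each block $X_a$ would have a constant value $y_a$, with $y_a=(1-y_{a-1})(1-y_{a-2})$. The $y_a$ cannot all be zero. But $y_a=1$ gives $y_{a+1}=y_{a+2}=0$, then $y_{a+3}=1$, and then $y_a=0$. So there is no fixed point.

All arcs are negative. They are either *short*, from some $X_a$ to $X_{a+1}$, or *long*, from some $X_a$ to $X_{a+2}$. A circuit made of long arcs has even length, so every negative circuit has a short arc. Only short arcs change the parity of the block index. Hence a negative circuit has short arcs leaving both an even block and an odd block, and these blocks are $X_a$ and $X_{a+1}$ for some $a$.

The arc leaving $X_a$ is present only when $x$ equals $1$ on $X_a$, except possibly at the tail of the arc. The arc leaving $X_{a+1}$ is present only when $x$ equals $0$ on $X_a$. Two such points are at distance at least $2r+1$, so they do not lie in one ball of radius $r$. $\square$

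## 6 Proof of Theorem 7

We eliminate the components outside $I$, in the spirit of the reduction method of [5], and apply Theorem 3 to the resulting map. Each of its arcs is then lifted to a single local graph of $F$. The lifting uses Theorem 2 after a change of sign, as in the proof of Theorem 4 of [7].

If some local graph has a negative circuit, there is nothing to prove. So assume there is none, and let $J=V\setminus I$. Then no local graph has a circuit inside $J$. By Theorem 1, for each $a\in\{0,1\}^I$ the subnetwork $F^{|a}$ has a unique fixed point $\xi(a)\in\{0,1\}^J$ (the empty assignment if $J=\emptyset$). Define
$$E:\{0,1\}^I\to\{0,1\}^I,\qquad E(a)=F(a,\xi(a))_I.$$

**Claim 6** *$E$ has a cyclic attractor.*

*Proof* – We first check that $(a,\xi(a))$ can be reached from every point $(a,y)$ in the asynchronous dynamics of $F$. Suppose $y\ne\xi(a)$, and fix all the components of $F^{|a}$ on which $y$ and $\xi(a)$ agree. By Theorem 1, the restriction of $\xi(a)$ is the only fixed point of the resulting map. So some component on which $y$ and $\xi(a)$ differ is unstable at $(a,y)$. Flipping it brings $y$ closer to $\xi(a)$.

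Let $A$ be a cyclic attractor of $F$, and let $B$ be the set of all $a$ with $(a,\xi(a))\in A$. By the above, $B$ is non-empty. If $a\in B$ and $E_i(a)\ne a_i$, then $A$ contains $(\overline a^{\{i\}},\xi(a))$, and hence $\overline a^{\{i\}}\in B$. So $B$ is closed under the asynchronous dynamics of $E$. It contains no fixed point of $E$, since $A$ contains no fixed point of $F$. Thus $B$ contains a cyclic attractor of $E$. $\square$

**Claim 7** *If $G(E)$ has an arc $j\to i$ of sign $\sigma$, then $G(F)$ has a walk from $j$ to $i$ of sign $\sigma$ and width one.*

*Proof* – There are $a^0,a^1\in\{0,1\}^I$ that differ only at $j$, with $a^b_j=b$ for $b=0,1$ and $E_i(a^1)-E_i(a^0)=\sigma$. Define a map $H$ on the components $\{j\}\cup J$ by
$$
H_v(b,y)=f_v(a^b,y)\quad(v\in J),\qquad
H_j(b,y)=\begin{cases}f_i(a^b,y)&\text{if }\sigma=1,\\ 1-f_i(a^b,y)&\text{if }\sigma=-1.\end{cases}
$$
Both $(0,\xi(a^0))$ and $(1,\xi(a^1))$ are fixed points of $H$. By Theorem 2, some graph $G_H(b,y)$ has a positive circuit. This circuit passes through $j$, because no local graph has a circuit inside $J$.

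Its arcs with head in $J$ are arcs of $G_F(a^b,y)$, with the same signs. Its arc $v\to j$ corresponds to an arc $v\to i$ of $G_F(a^b,y)$, with the sign multiplied by $\sigma$. Together these arcs form a walk from $j$ to $i$ of sign $\sigma$ in $G_F(a^b,y)$. $\square$

By Claim 6 and Theorem 3, $G(E)$ has a negative circuit, of length at most $|I|$. By Claim 7, it lifts to a negative closed walk of $G(F)$ of width at most $|I|$. This proves Theorem 7. $\square$
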